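\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}

\begin{document}

\title{On the number of colourings\\ guaranteed by Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$, and let $G$ be a connected graph on $n$ vertices, other than $K_{k+1}$, with maximum degree at most $k$. Brooks' Theorem says that $G$ has a $k$-colouring. It is known that there are in fact exponentially many, the best lower bound being roughly $k^{n/2}$.

In this paper, we determine the correct growth rate for every $k\ge3$. We prove that $G$ has at least $\beta_k^n/(3k^2)$ colourings, where $\beta_k=((k-1)(k-1)!)^{1/(k+1)}\sim k/e$, and that $\beta_k$ cannot be increased. For $k\geq 4$ and large $n$ divisible by $k+1$, we show that the unique graph with fewest colourings is a ring of copies of $K_{k+1}$ minus an edge. This last statement is false for $k=3$.
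\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{$k$-colouring} of a graph $G$ assigns a colour from $\{1,\dots,k\}$ to each vertex so that adjacent vertices receive different colours. We write $P(G,k)$ for the number of $k$-colourings of $G$.

Let $k\ge3$, and let $G\ne K_{k+1}$ be a connected graph with $n$ vertices and maximum degree at most $k$. Brooks' Theorem~\cite{brooks} states that $P(G,k)>0$. How small can $P(G,k)$ be? The polynomial method of Dahlberg, Kaul and Mudrock~\cite{dkm}, which rests on a theorem of Alon and F\"uredi~\cite{af}, gives
\[
P(G,k)\ge k^{\frac{k-2}{2(k-1)}n}.
\]
Recently Crane et al.~\cite{crane} obtained weaker exponential bounds by analysing greedy colouring, and extended them to list colourings and to partitions into degenerate subgraphs. We know of no general bound better than the one displayed.

Here is a graph with few colourings. A \emph{bead} is a copy of $K_{k+1}$ minus an edge, and its two non-adjacent vertices are its \emph{tips}. For $m\ge2$, the \emph{ring} $R_m$ is the $k$-regular graph formed from $m$ disjoint beads by arranging them cyclically and joining one tip of each to one tip of the next. In a $k$-colouring of a bead the tips are coloured alike, and the other vertices can then be coloured in $(k-1)!$ ways. So, with
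\[
\beta_k=\big((k-1)\,(k-1)!\big)^{1/(k+1)}
\]
and $n=m(k+1)$, the formula for the number of colourings of a cycle gives
\begin{equation}\label{eq:ring}
P(R_m,k)=\big(1+(-1)^m(k-1)^{1-m}\big)\beta_k^n .
\end{equation}
We prove that no graph does exponentially worse.

\begin{theorem}\label{thm:main}
Let $k\ge3$. If $G\ne K_{k+1}$ is a connected graph with $n$ vertices and maximum degree at most $k$, then $P(G,k)\ge \beta_k^n/(3k^2)$.
\end{theorem}

For $k=3$ the base of the exponential rises from $1.316$ to $\sqrt2$, for $k=4$ it rises from $1.587$ to $1.783$, and for large $k$ it rises from about $\sqrt k$ to about $k/e$. The bound has the right order of magnitude for every $n$, since one can open a ring and attach a path on at most $k$ vertices. When $k\geq4$ we can identify the extremal graph.

\begin{theorem}\label{thm:exact}
Let $k\ge4$, and let $m$ be sufficiently large in terms of $k$. Among connected graphs with $m(k+1)$ vertices and maximum degree at most $k$, the ring $R_m$ is the unique graph with fewest $k$-colourings.
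\end{theorem}

Let us place these results among related work. If there are more colours than the degree, then every vertex order can be used for greedy colouring. Csikv\'ari (see the survey of Zhao~\cite{zhao}) showed that, for $q\ge k+1$, the graph $K_{k+1}$ minimizes $P(G,q)^{1/n}$ among $k$-regular graphs. For $q=k$ this inequality is vacuous. For graphs with sparse neighbourhoods, strong lower bounds with far fewer colours are due to Bernshteyn et al.~\cite{bbck} and to Hurley and Pirot~\cite{hp}, but these do not apply to graphs built from large cliques. Rings of beads also arise in Alon's problem on regular graphs with few spanning trees~\cite{alon}, which Kostochka~\cite{kostochka} solved for cubic graphs.

In Section~\ref{sec:potts} we restate our bound for the Potts model. Section~\ref{sec:pre} collects some lemmas, and Section~\ref{sec:proof} contains the proofs of the two theorems. Section~\ref{sec:final} has a corollary and a conjecture. We end this section with two comments.

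First, Theorem~\ref{thm:exact} fails for $k=3$. Take a cycle of length $2m$ and, for each edge of one of its perfect matchings, add a bead whose tips are joined to the two ends of that edge. The result is a cubic graph on $6m$ vertices with $2^m(4^m+2)$ colourings. If $4$ divides $m$, the ring on $6m$ vertices has $8^m+2^{3m/2+1}$ colourings, which is more.

Second, let us describe the method. Deleting a vertex of degree $k-s$ divides the number of colourings by at least $s$. Passing through a bead in the best order gives the factors $1,1,2,\dots,k-1,k-1$, whose product is $\beta_k^{k+1}$. To compare other graphs with beads, we give each vertex a weight that depends on its degree. The weights that lie behind Csikv\'ari's bound deal with vertices of degree at most $k-2$. A vertex of degree $k-1$ guarantees only the factor $1$, and deleting it can lose weight. We recover the loss by showing that two of its neighbours are often coloured alike, or else that the next deletions make a profit.

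\section{Ground states of the Potts antiferromagnet}\label{sec:potts}

At zero temperature, the partition function of the $q$-state antiferromagnetic Potts model on a graph $G$ is $P(G,q)$; see, for example,~\cite{sokal}. The quantity $|V(G)|^{-1}\ln P(G,q)$ is the \emph{ground-state entropy per site}. Our results give its least limiting value when no site has more than $q$ neighbours.

\begin{theorem}
Let $q\ge3$, and let $G_1,G_2,\dots$ be connected graphs of maximum degree at most $q$ whose orders tend to infinity. Then
\[
\liminf_{i\to\infty}\frac{\ln P(G_i,q)}{|V(G_i)|}\ge\frac{\ln\big((q-1)(q-1)!\big)}{q+1},
\]
and equality is possible. If $q\geq4$ and equality holds with a limit in place of the lower limit, then the proportion of vertices of $G_i$ that lie in beads tends to $1$.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:main} together with~\eqref{eq:ring}. The second follows from Corollary~\ref{cor:stable} below.
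\end{proof}

\section{Preliminaries}\label{sec:pre}

From now on $k$ is fixed, every graph has maximum degree at most $k$, and a colouring is a $k$-colouring. We write $P(H)$ for $P(H,k)$ and $\beta$ for $\beta_k$. The \emph{slack} of a vertex $v$ of $H$ is $s(v)=k-\deg_H(v)$. Clearly $P(H)\ge s(v)P(H-v)$. A \emph{big clique} is a clique on $k$ vertices. Each of its vertices has at most one neighbour outside it.

\begin{lem}\label{lem:clique}
Suppose that a clique on $m$ vertices is to be coloured with $m$ colours, and that at most one colour is forbidden at each vertex.
\begin{enumerate}[\normalfont (a)]
\item If $p\ge1$ vertices have no forbidden colour, then there are at least $p\,(m-1)!$ colourings.
\item If every vertex has a forbidden colour and these colours are not all the same, then there are at least $(m-1)!$ colourings.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), colour the restricted vertices first. This gives at least $(m-1)(m-2)\cdots p\cdot p!$ colourings. For (b), take a colour that is forbidden at exactly $i$ vertices, where $1\le i\le m-1$. Give it to one of the other $m-i$ vertices, and apply (a) to the rest. We obtain at least $i(m-i)(m-2)!\ge(m-1)!$ colourings.
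\end{proof}

The ratio $P(H)/P(H-x)$ is the expected number of colours missing from the neighbourhood of $x$ in a uniformly random colouring of $H-x$. The next two lemmas bound it from below.

\begin{lem}\label{lem:average}
Let $x$ be a vertex of slack $1$ in $H$. Let $S$ be a set of two or three neighbours of $x$, each of positive slack, and suppose that some $w\in S$ has no neighbour in $S$. Then $P(H)\ge\frac54P(H-x)$ if $|S|=2$, and $P(H)\ge\frac43P(H-x)$ if $|S|=3$.
\end{lem}

\begin{proof}
Choose a uniformly random colouring of $H-x$, and condition on the colours outside $S$. There is a set $A$ of $|S|+1$ colours that do not appear on $N(x)\setminus S$. For $g\in A$, let $u_g$ be the probability that $g$ does not appear on $S\setminus\{w\}$, and let $d_g$ be the probability that it appears there twice. Then
\[
\sum_{g\in A}u_g\ge 2+\sum_{g\in A}d_g .
\]
Each vertex of $S$ has slack at least $2$ in $H-x$. So the colour of $w$, which is independent of the other colours on $S$, takes each value with probability at most $\frac12$. Let $B$ be obtained from $A$ by removing two colours with largest $u_g$. The expected number of colours available for $x$ is at least
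\[
\sum_{g\in A}u_g-\frac12\sum_{g\in A\setminus B}u_g\;\ge\;1+\frac12\sum_{g\in B}(u_g+d_g).
\]
If $|S|=2$, then $|B|=1$ and $u_g\ge\frac12$, and we are done.

Suppose that $|S|=3$, so $|B|=2$. If $g$ appears exactly once on $S\setminus\{w\}$, then we can recolour the vertex that has it, and each resulting colouring arises in at most two ways. Hence $1-u_g-d_g\le2u_g$, and so $u_g+d_g\ge\frac13$.
\end{proof}

\begin{lem}\label{lem:attached}
Let $K$ be a big clique of $H$, and let $x\notin K$ be a vertex of slack $1$ with $j$ neighbours in $K$, where $2\le j\le k-2$. Then $P(H)\ge\frac43P(H-x)$.
\end{lem}

\begin{proof}
Let $J=N(x)\cap K$. Choose a uniformly random colouring of $H-x$, and condition on the colours outside $K$. Every colour appears once on $K$. Let $\pi$ be the probability that a given colour $g$ appears on $K\setminus J$.

If $g$ is on $v\in K\setminus J$, then we can exchange the colour of $v$ with that of all but at most one of the vertices of $J$. Each colouring with $g$ on $J$ arises in this way at most $k-j$ times. So $(j-1)\pi\le(k-j)(1-\pi)$, that is, $\pi\le(k-j)/(k-1)$.

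The colours available for $x$ are the $k-j$ colours on $K\setminus J$, apart from those on the $k-1-j$ neighbours of $x$ outside $K$. Their expected number is at least
\[
(k-j)-(k-1-j)\frac{k-j}{k-1}=\frac{j(k-j)}{k-1}\ge\frac{2(k-2)}{k-1}\ge\frac43. \qedhere
\]
\end{proof}

In a regular graph no vertex has positive slack. To make the first deletion, we count the steps in the proof of Brooks' Theorem by Melnikov and Vizing~\cite{mv}. A \emph{Kempe chain} is a component of the subgraph induced by two colour classes, and to \emph{swap} it is to exchange the two colours on it.

\begin{lem}\label{lem:kempe}
Let $k\ge3$, and let $x$ be a vertex of a connected $k$-regular graph $G\ne K_{k+1}$. Then $P(G-x)\le2(k^2+k+1)P(G)\le3k^2P(G)$.
\end{lem}

\begin{proof}
Label the neighbours of $x$ as $x_1,\dots,x_k$ so that $x_1$ and $x_2$ are not adjacent. Suppose that a colouring $\alpha$ of $G-x$ gives them distinct colours. For $i\ne j$, let $C_{ij}$ be the Kempe chain in the colours $\alpha(x_i)$ and $\alpha(x_j)$ that contains $x_i$. A vertex of $C_{ij}$ is \emph{loose} if it can be recoloured, in $G-x$, with a colour other than these two. A vertex with three neighbours in $C_{ij}$ is loose, and so is $x_i$ or $x_j$ if it has two neighbours in $C_{ij}$.

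Say that $\alpha$ is \emph{rigid} if $x_1,\dots,x_k$ have distinct colours and every $C_{ij}$ contains $x_j$ and has no loose vertex. In that case $C_{ij}$ is a path from $x_i$ to $x_j$.

We first map each colouring $\alpha$ that is not rigid to a colouring $\gamma$ of $G$. If a colour is missing from $N(x)$, give it to $x$. Otherwise, choose $i$ and $j$ for which the condition on $C_{ij}$ fails.
\begin{itemize}
\item If $x_i$ is loose, recolour it with a third colour.
\item If $C_{ij}$ has no loose vertex, then it is a path $R$ that starts at $x_i$ and avoids $x_j$. Swap $R$.
\item Otherwise, let $y$ be a loose vertex closest to $x_i$ in $C_{ij}$. The component of $C_{ij}-y$ containing $x_i$ is a path $R$ that starts at $x_i$, ends at a neighbour of $y$, and avoids $x_j$. Recolour $y$ with a third colour and swap $R$.
\end{itemize}
In each of the three cases, give $x$ the colour $\alpha(x_i)$.

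Fix $\gamma$. It comes from at most one colouring with a colour missing from $N(x)$, and from at most $k$ colourings of the first listed type. For the other two types, $\gamma$ and $i$ determine $R$, as the Kempe chain of $G-x$ in the colours $\gamma(x)$ and $\gamma(x_i)$ that contains $x_i$. There are at most $k$ possibilities for $y$, including that there is no $y$, and the old colour of $y$ is the new colour of the last vertex of $R$. So at most $(1+k+k^2)P(G)$ colourings are not rigid.

Now let $\alpha$ be rigid, say with $\alpha(x_i)=i$ for all $i$, and obtain $\alpha'$ by swapping $C_{13}$. The map $\alpha\mapsto\alpha'$ is injective, so it suffices to show that $\alpha'$ is not rigid. The path $C_{12}-x_1$ avoids $C_{13}$, for a common vertex would have two neighbours of each of two colours and so be loose. Let $y\ne x_2$ be the neighbour of $x_1$ on $C_{12}$. Under $\alpha'$, the vertex $y$ lies on the chain in colours $1$ and $2$ that contains $x_2$, and on the chain in colours $2$ and $3$ that contains $x_1$. If $\alpha'$ were rigid, then $y$ would be an inner vertex of both paths and so would be loose, a contradiction.
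\end{proof}

We now define the weights. Let $k\ge4$. For a real number $b$, put
\[
a_0=b,\qquad a_1=\frac{k-1}{k-2}\,b,\qquad a_j=\frac{\ln j+\dots+\ln k}{k-j+1}\quad(2\le j\le k).
\]
Let $\delta_j=a_{j+1}-a_j$ for $0\le j\le k-1$, and let
\begin{gather*}
c=\delta_0-\delta_1,\qquad D=(k-1)c,\qquad \eta=D-2\delta_0+\delta_{k-2}+\delta_{k-1},\\
\theta=(k-2)(\delta_1-\delta_2),\qquad \lambda=\ln\frac{k}{k-1},\qquad \mu=\ln\frac{k-1}{k-2}.
\end{gather*}
The following identities come straight from the definitions. In~\eqref{eq:id2}, the term with factor $k-r$ is omitted when $r=k$.
\begin{gather}
a_1=(k-1)\delta_0,\qquad a_j=\ln j+(k-j)\delta_j\quad(2\le j\le k-1),\label{eq:id1}\\
\ln r!-ra_1+(k-r)(a_{r+1}-a_1)=\ln k!-ka_1=-D\quad(1\le r\le k),\label{eq:id2}\\
\theta=\ln2-2\delta_1-D.\label{eq:id3}
\end{gather}

\begin{lem}\label{lem:numbers}
For each $k\ge4$ there is $b>\ln\beta$ for which the following hold.
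\begin{enumerate}[\normalfont (i)]
\item $\delta_0>\delta_1>\dots>\delta_{k-1}>0$, the sequence $\delta_2,\dots,\delta_{k-1}$ is convex, and $\delta_{k-2}-\delta_{k-1}\le\eta$.
\item $2\eta<c$, \ $2c<\ln\frac54$ and $(k-2)c<\ln\frac43$.
\item $D<\delta_1+\delta_2$ and $D<\ln\frac43+2(\delta_1-\delta_2)$.
\item If $k\ge5$, then $c<k(\delta_1-\delta_2)$, \ $\eta<2(\delta_1-\delta_2)$, \ $\eta<\delta_1-\delta_{k-2}$ and $a_k-a_0>k\mu/2$.
\item If $k=4$, then $4b<\ln12$, \ $a_3-a_0>3\mu/2$, \ $\delta_0+3\delta_1>2\mu$ and $a_4-a_0>2\mu-0.003$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge2$, the number $\delta_j$ does not depend on $b$, and it is the divided difference of $F=\ln\Gamma$ at the points $j$, $j+1$ and $k+1$. So it is the integral of $F''(t_0j+t_1(j+1)+t_2(k+1))$ over the standard simplex. As $F''(x)=\sum_{i\ge0}(x+i)^{-2}$ is positive, strictly decreasing and convex, so is the sequence $\delta_2,\dots,\delta_{k-1}$.

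Next, $\delta_{k-1}=\lambda/2$ and $\ln k!=(k+1)\ln\beta+\lambda$. Hence
\[
D=2\delta_0-\lambda+(k+1)(b-\ln\beta),\qquad \eta=\delta_{k-2}-\delta_{k-1}+(k+1)(b-\ln\beta),
\]
which gives the last part of (i). The remaining inequalities are strict, so by continuity it is enough to check them for $b=\ln\beta$. Then
\[
D=2\delta_0-\lambda\qquad\text{and}\qquad \eta=\frac{\mu-\lambda}3<\frac1{3k(k-2)}.
\]

The number $\beta$ is the geometric mean of $1,1,2,\dots,k-1,k-1$, so $\beta\le k/2$ and $a_k-a_0\ge\ln2$. This exceeds $k\mu/2$ for $k\ge6$, as $k\mu/2$ is decreasing and is less than $0.67$ at $k=6$. For $k=5$ we have $a_5-a_0>0.84$ and $5\mu/2<0.72$. For $k=4$ we have, to five places, $b=0.57807$, $\mu=0.40547$, $a_3-a_0=0.66438$, $\delta_0+3\delta_1=0.86576$ and $a_4-a_0=0.80822$, which gives (v). Once we know that $\delta_1>\delta_2$, convexity gives $\delta_1-\delta_{k-2}>\delta_{k-3}-\delta_{k-2}\ge\eta$ for $k\ge5$.

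For $k\le11$, the other inequalities can be read from the following rounded values. Note that $\ln\frac54>0.2231$ and $\ln\frac43>0.2876$.
\begin{center}
\begin{tabular}{c|cccccccc}
$k$&4&5&6&7&8&9&10&11\\\hline
$\delta_1$&.1922&.1826&.1735&.1652&.1576&.1506&.1443&.1385\\
$\delta_2$&.1831&.1679&.1557&.1455&.1370&.1296&.1231&.1175\\
$c$&.0968&.0710&.0549&.0441&.0363&.0306&.0262&.0227\\
$D$&.2904&.2840&.2746&.2644&.2543&.2446&.2355&.2270\\
$\eta$&.0393&.0215&.0136&.0094&.0069&.0052&.0041&.0034
\end{tabular}
\end{center}

Let $k\ge12$. We have $\delta_0\le\ln(k/2)/(k-2)$ and $D\le2\ln(k/2)/(k-2)-1/k$, and both bounds decrease with $k$. So $\delta_0<0.18$, $D<0.276$ and $c<0.026$. Since $b>1$, we also have $D>\frac2{k-2}-\frac1{k-1}>\frac1{k-2}$, and so $c>2\eta$. By~\eqref{eq:id3},
\[
\theta=\ln2-2\delta_0+2c-D>c+0.05 .
\]
This gives $\delta_1>\delta_2$ and the first two inequalities of (iv). Finally,
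\[
\delta_1+\delta_2-D=\lambda-2c-\frac{\theta}{k-2}>\frac1k-\frac{2D+\theta}{k-2}>0,
\]
because $2D+\theta=\ln2+2c-\lambda<0.75$. The rest is immediate from the bounds on $c$ and $D$.
\end{proof}

For each $k\geq4$ we fix such a number $b$, and let $\tau=b-\ln\beta>0$. By (i), the sequence $a_0,\dots,a_k$ is increasing and concave.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}}\label{sec:proof}

Proposition~\ref{prop:cubic} settles the case $k=3$. For $k\ge4$, the main work is in Proposition~\ref{prop:weight}, which concerns graphs with no bead. Proposition~\ref{prop:general} then restores the beads, and the two theorems follow.

\subsection{Graphs of maximum degree 3}

\begin{prop}\label{prop:cubic}
Theorem~\ref{thm:main} holds for $k=3$.
\end{prop}

\begin{proof}
Let $H$ be connected and not cubic. We show that
\begin{equation}\label{eq:cubic}
P(H)\ge3\cdot2^{2(|V(H)|-1)-|E(H)|}.
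\end{equation}
This holds for $K_1$ and $K_2$. Let $B$ be a $2$-connected block of $H$. It has a vertex $t$ with only two neighbours in $B$; let $s$ be one of them. By a theorem of Lempel, Even and Cederbaum~\cite{lec}, the vertices of a $2$-connected graph with an edge $st$ can be ordered from $s$ to $t$ so that every other vertex has both an earlier and a later neighbour. So each vertex $v\neq s$ of $B$ has $d\in\{1,2\}$ earlier neighbours, and $3-d=2^{2-d}$. Colouring greedily proves~\eqref{eq:cubic} for $B$. As $P(H)/3$ is the product of the numbers $P(B)/3$ over all blocks, \eqref{eq:cubic} holds for $H$.

If $G$ is not cubic, then~\eqref{eq:cubic} gives $P(G)\ge\frac34 2^{n/2}$. If $G$ is cubic, choose $x$ so that $G-x$ is connected. Then $P(G-x)\ge\frac32 2^{n/2}$ by~\eqref{eq:cubic}, and $P(G)\ge\frac3{52}2^{n/2}>\frac1{27}2^{n/2}$ by Lemma~\ref{lem:kempe}.
\end{proof}

\subsection{Graphs with no bead}

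From here on $k\ge4$. A graph is \emph{admissible} if it contains no bead as a subgraph and has no $k$-regular component. Induced subgraphs of admissible graphs are admissible. The big cliques of an admissible graph are pairwise disjoint, since two that met would lie in one closed neighbourhood and so contain a bead.

For a big clique $K$, let $p(K)$ be the number of its vertices of slack $1$. The \emph{weight} of an admissible graph $H$ is
\[
\Phi(H)=\sum_{v\in V(H)}a_{s(v)}-c\sum_K\max\{p(K)-1,0\},
\]
where the second sum is over the big cliques of $H$.

\begin{prop}\label{prop:weight}
If $H$ is admissible, then $\ln P(H)\ge\Phi(H)$.
\end{prop}

\begin{proof}
Let $H$ be a counterexample with fewest vertices. It is not the empty graph, for which $P=1$ and $\Phi=0$. Throughout the proof, (i)--(v) refer to Lemma~\ref{lem:numbers}.

If $X$ is a non-empty set of vertices and $P(H)\ge fP(H-X)$, we say that $X$ can be deleted with \emph{factor} $f$ and \emph{surplus} $\ln f+\Phi(H-X)-\Phi(H)$. The surpluses of successive deletions add up. By minimality, no sequence of deletions from $H$ has non-negative total surplus.

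Suppose that $X$ is a big clique or is disjoint from all big cliques. When we delete $X$ we lose its contribution to $\Phi$, and each edge leaving $X$ raises the slack of its other end by one. We call these edges \emph{hits} and process them one at a time. The \emph{worth} of a hit is the increase in $\Phi$ that it causes. A hit on a vertex whose current slack is $i$ is worth $\delta_i$, with one exception: a hit on a big clique that already has a vertex of slack $1$ is worth $\delta_1$ rather than $\delta_0$.

We record three consequences of (i) and~\eqref{eq:id1}, valid in any admissible graph.
\begin{enumerate}[A.]
\item Let $y$ have slack $e\ge2$, and suppose that no vertex has greater slack. Then $y$ can be deleted with factor $e$ and non-negative surplus. If $e<k$, the surplus is the total amount by which the worths of the hits exceed $\delta_e$. Each neighbour of slack at most $1$ contributes at least $\delta_1-\delta_e$ to it.
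\item If every slack is at most $1$, then the $i$th hit on a vertex is worth at least $\delta_i$. In particular, the first $h\le k-1$ hits are together worth at least $a_{h+1}-a_1$.
\item Suppose that every slack is at most $1$, and that $x$ has slack $1$ and is in no big clique. Deleting $x$ with factor $f$ has surplus $\ln f-tc$, where $t\le k-1$ is the number of hits that are worth $\delta_1$ rather than $\delta_0$.
\end{enumerate}
By A, every vertex of $H$ has slack at most $1$. Let $L$ be the subgraph induced by the vertices of slack $1$. It is not empty, since $H$ is admissible.

\begin{claim}\label{cl:untouched}
No vertex of $L$ is in a big clique.
\end{claim}

\noindent Let $K$ be a big clique with $p=p(K)\ge1$. If $p=1$, delete its vertex of slack $1$ with factor $1$. The other $k-1$ vertices of $K$ acquire slack $1$ and are no longer in a big clique, so the surplus is $(k-1)\delta_0-a_1=0$.

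Suppose that $p\ge2$. By~\eqref{eq:id2}, $K$ contributes $\ln k!-(k-p)\delta_1$ to $\Phi(H)$. By Lemma~\ref{lem:clique}(a) we can delete $K$ with factor $p\,(k-1)!$, and there are $k-p$ hits. By B, the surplus is at least
\[
\ln(p/k)+(k-p)\delta_1+a_{k-p+1}-a_1 .
\]
This is a concave function of $p$ that vanishes at $p=k$. At $p=2$ it equals $\ln2-\delta_{k-1}-\delta_1-D$, which is at least $\theta>0$ by~\eqref{eq:id3}. So the surplus is non-negative, and the claim is proved.

\begin{claim}\label{cl:oneedge}
If $K$ is a big clique, then each vertex of $L$ has at most one neighbour in $K$, and no two adjacent vertices of $L$ both have a neighbour in $K$.
\end{claim}

\noindent Suppose that a vertex $x$ of $L$ has $j\ge2$ neighbours in $K$. As there is no bead, $j\le k-2$. By Lemma~\ref{lem:attached} we can delete $x$ with factor $\frac43$. The first hit on $K$ is worth $\delta_0$, so by C and (ii) the surplus is at least $\ln\frac43-(k-2)c>0$.

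Now suppose that adjacent vertices $x$ and $x'$ of $L$ each have one neighbour in $K$. They are never coloured alike, so by Lemma~\ref{lem:clique}(b) we can delete $K$ with factor $(k-1)!$. The hits on $x$ and $x'$ are each worth $\delta_1$, and we apply B to the other $k-2$ hits. By~\eqref{eq:id1} and~\eqref{eq:id2}, the surplus is at least
\[
\ln(k-1)!-kb+2\delta_1+a_{k-1}-a_1=\delta_0+2\delta_1-\delta_{k-1}-D .
\]
This is positive by (i) and (iii), which proves the claim.

\begin{claim}\label{cl:diamond}
$L$ has no induced subgraph isomorphic to $K_4$ minus an edge.
\end{claim}

\noindent Suppose that $X=\{x,y,u,w\}$ induces such a subgraph, with $u$ and $w$ not adjacent. Given a colouring of $H-X$, we can choose lists of four available colours for each of $x$ and $y$, and of three for each of $u$ and $w$. There are at least $12$ ways to colour $x$ and $y$ from their lists. If $i$ of the two colours are outside the list of $u$, and $i'$ are outside the list of $w$, then there are $(1+i)(1+i')\ge1+i+i'$ ways to finish.

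Each of $x$ and $y$ has a colour outside the list of $u$, and uses it in at least three of the colourings. So the sum of $i$ over the colourings of $x$ and $y$ is at least $6$, and the same is true of $i'$. Hence $X$ can be deleted with factor $24$.

There are $4(k-4)+2$ hits, at most four on any vertex. By B and (i), their total worth is at least $(k-4)(a_5-a_1)+\delta_1+\delta_2$, where the first term is omitted if $k=4$. By~\eqref{eq:id2} with $r=4$, the surplus is at least $\delta_1+\delta_2-D$. This is positive by (iii), and the claim is proved.

\begin{claim}\label{cl:cliques}
Every component of $L$ is a clique.
\end{claim}

\noindent If not, some vertex $x$ of $L$ has two non-adjacent neighbours in $L$. Let $t$ be the number of neighbours of $x$ in $L$. By Claims~\ref{cl:untouched} and~\ref{cl:oneedge}, this agrees with the number $t$ in C. If $t=2$, then Lemma~\ref{lem:average} and (ii) give a surplus of at least $\ln\frac54-2c>0$.

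So $t\ge3$. By Claim~\ref{cl:diamond}, the neighbours of $x$ in $L$ induce a disjoint union of at least two cliques. A vertex $w$ in a smallest of these cliques has two non-neighbours among them. By Lemma~\ref{lem:average} we can delete $x$ with factor $\frac43$, and so with surplus at least $\ln\frac43-D$.

In $H-x$ the vertex $w$ has slack $2$, which is the maximum, and at most $k-4$ of its $k-2$ neighbours have slack $2$. By A, deleting $w$ has surplus at least $2(\delta_1-\delta_2)$. The total is positive by (iii). This proves the claim.

\medskip
Let $Q$ be a component of $L$, with $r$ vertices. By Claim~\ref{cl:untouched}, $r\le k-1$. We can delete $Q$ with factor $r!$. Let $Y$ be the set of neighbours of $Q$ outside $Q$, and let $j_y$ be the number of neighbours of $y\in Y$ in $Q$. Then $1\le j_y\le r$ and $\sum_y j_y=r(k-r)$. The vertices of $Y$ have slack $0$, and by Claim~\ref{cl:oneedge} each big clique receives at most one hit. So, by~\eqref{eq:id2}, the surplus is
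\begin{equation}\label{eq:sigma}
\sigma=-D-(k-r)(a_{r+1}-a_1)+\sum_{y\in Y}(a_{j_y}-a_0).
\end{equation}
If $r=1$, then $\sigma=0$, a contradiction. Two cases remain.

\smallskip
\noindent{\bf Case 1:} \emph{$r=k-1$.}

\smallskip
\noindent No vertex of $Y$ is adjacent to all of $Q$, by Claim~\ref{cl:untouched}. By concavity, the sum in~\eqref{eq:sigma} is at least $(a_{k-2}-a_0)+(a_1-a_0)$, and so $\sigma\ge-\eta$. If every $j_y$ equals $1$, then the sum exceeds this bound by at least $c$, and $\sigma\geq c-\eta>0$.

So let $y$ be a vertex for which $e=j_y$ is greatest, where $2\le e\le k-2$. In $H-Q$ it has maximum slack and $k-e$ neighbours. At most $(k-1-e)/2$ other vertices of $H-Q$ have slack greater than $1$, so at least two neighbours of $y$ have slack at most $1$. By A, deleting $Q$ and then $y$ has total surplus at least $-\eta+2(\delta_1-\delta_2)$. If $k\ge5$, this is positive by (iv).

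If $k=4$, then $e=2$, and the two deletions have combined factor $12$ and surplus at least $-\eta$. We can improve the factor. Let $z$ be the vertex of $Q$ that is not adjacent to $y$. Given a colouring of $H-(Q\cup\{y\})$, choose three available colours for $z$ and two for $y$. At least one of the six resulting choices colours $y$ and $z$ alike. Such a choice extends to the other two vertices of $Q$ in six ways, and any other choice extends in two ways. So the factor is at least $16$, and the surplus is at least $\ln\frac43-\eta>0$.

\smallskip
\noindent{\bf Case 2:} \emph{$2\le r\le k-2$.}

\smallskip
\noindent Let $T(r)=(k-r)(\delta_0-\delta_r)-D$. By (i), $T$ is concave on this range, and
\[
T(2)=\theta-c,\qquad T(k-2)=-\eta-(\delta_{k-2}-\delta_{k-1})\ge-2\eta .
\]
Hence $T(r)>-c$ by (i) and (ii). If $j_y<r$ for some $y$, then by concavity the sum in~\eqref{eq:sigma} is least when the numbers $j_y$ are $r,\dots,r,r-1,1$. This gives $\sigma\ge T(r)+\delta_0-\delta_{r-1}\geq T(r)+c>0$.

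So $Y$ consists of $k-r$ vertices that are adjacent to all of $Q$, and $\sigma=T(r)$. By Claim~\ref{cl:untouched}, some $y\in Y$ has a non-neighbour in $Y$. In $H-Q$ this vertex has maximum slack $r$, and it has at least two neighbours outside $Y$. By A, deleting $Q$ and then $y$ has total surplus at least $T(r)+2(\delta_1-\delta_r)$. This too is concave in $r$. It equals $k(\delta_1-\delta_2)-c$ at $r=2$, and it is at least $2(\delta_1-\delta_{k-2}-\eta)$ at $r=k-2$. If $k\ge5$, it is therefore positive by (iv).

\smallskip
We are left with $k=4$. What we have shown applies to every component of $L$, so each component $Q$ is an edge, and its set $Y$ consists of two non-adjacent vertices that are joined to both ends of the edge. Neither of them is in a big clique.

Suppose that some $y\in Y$ has a neighbour of slack $0$ in $H$. If we delete $Q$ and then $y$, one hit of the second deletion is worth $\delta_0$. By A, the total surplus is at least $T(2)+\delta_0-\delta_2>0$. Hence, for every $Q$, each $y\in Y$ has as its neighbourhood the union of two components of $L$.

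It follows that a component of $H$ is a cyclic sequence $y_1,Q_1,\dots,y_m,Q_m$, in which the edge $Q_i$ is completely joined to $y_i$ and $y_{i+1}$. Its weight is $m(a_0+2a_1)=4bm$. The edge $Q_i$ has six colourings if $y_i$ and $y_{i+1}$ are coloured alike, and two otherwise. The corresponding $4\times4$ transfer matrix has eigenvalues $12,4,4,4$, so the component has at least $12^m$ colourings. By (v), deleting it has positive surplus. This final contradiction proves the proposition.
\end{proof}

\subsection{Arbitrary graphs}

Let $G\ne K_{k+1}$ be connected, with $n$ vertices. Every bead of $G$ is induced, and at most two edges leave it. As a bead is $3$-edge-connected, distinct beads are disjoint.

A \emph{string} is a graph made of one or more beads joined tip to tip in a row. If every vertex of $G$ is in a bead, then $G$ is a ring or a string, and a string has exactly $\frac{k}{k-1}\beta^n$ colourings. The next result covers all other graphs.

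\begin{prop}\label{prop:general}
Let $k\ge4$, and suppose that exactly $h\ge1$ vertices of $G$ are in no bead.
\begin{enumerate}[\normalfont (a)]
\item If $G$ is $k$-regular and has no bead, then $P(G)\ge e^{\tau n}\beta^n/(3k^2)$.
\item Otherwise $P(G)\ge e^{\tau h}\beta^n$, except that the bound must be multiplied by $e^{-0.003}$ if $k=4$ and $h=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $x$ be any vertex. Then $G-x$ is admissible and has $k$ vertices of slack $1$. So, by Lemma~\ref{lem:numbers}(i) and (iii),
\[
\Phi(G-x)\ge(n-1)b+k\delta_0-(k-1)c=nb+2\delta_0-D\ge nb .
\]
Now apply Proposition~\ref{prop:weight} and Lemma~\ref{lem:kempe}.

For (b), let $H$ be obtained from $G$ by deleting all beads. Then $H$ is admissible. Each component $S$ of $G-V(H)$ is a string that sends one or two edges to $H$. Given a colouring of $H$, we colour the beads of $S$ in order, starting at an end that is attached to $H$. If there is one edge to $H$, this can be done in $\beta^{|S|}$ ways. If there are two, then the tips of the last bead may have to avoid a second colour, and there are at least $e^{-\mu}\beta^{|S|}$ ways.

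For $v\in V(H)$, let $t(v)$ be the number of edges from $v$ to strings, so that $t(v)$ is at most the slack of $v$ in $H$. We have shown that
\begin{equation}\label{eq:strings}
\ln P(G)\ge\ln P(H)+(n-h)\ln\beta-\frac\mu2\sum_{v\in V(H)}t(v).
\end{equation}

Let $Z=\{v:t(v)=4\}$ if $k=4$, and let $Z=\emptyset$ if $k\ge5$. By concavity and Lemma~\ref{lem:numbers}(iv) and (v), we have $a_j-a_0\ge j\mu/2$ unless $j=k=4$, in which case the inequality fails by less than $0.003$. A big clique of $H$ with $p\ge1$ vertices of slack $1$ contributes $kb+\delta_0+(p-1)\delta_1$ to $\Phi(H)$. This is at least $kb+p\mu/2$: use $\delta_0+(p-1)\delta_1\ge a_p-a_0$, or Lemma~\ref{lem:numbers}(v) if $p=k=4$. Therefore
\[
\Phi(H)\ge bh+\frac\mu2\sum_{v\in V(H)} t(v)-0.003|Z|.
\]
By~\eqref{eq:strings} and Proposition~\ref{prop:weight},
\begin{equation}\label{eq:almost}
\ln P(G)\ge n\ln\beta+\tau h-0.003|Z|.
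\end{equation}
This completes the proof if $Z$ is empty or $h=1$.

So let $k=4$ and $h\ge2$. Choose a vertex $\rho$ of $H$, outside $Z$ if possible. The vertices of $Z$ are isolated in $H$. For $v\in Z\setminus\{\rho\}$, let $S_v$ be the first string on a shortest path from $v$ to $\rho$. The other vertex to which $S_v$ is attached is closer to $\rho$ than $v$ is, so these strings are distinct.

Colour $H-(Z\setminus\{\rho\})$ first. Next take the vertices $v\in Z\setminus\{\rho\}$ in order of increasing distance from $\rho$, and for each one colour $S_v$ and then $v$. Finish with the remaining strings. There are $3\beta^{|S_v|}$ choices for $S_v$ and $v$, whereas~\eqref{eq:strings} allowed only $4e^{-\mu}\beta^{|S_v|}=\frac83\beta^{|S_v|}$. So we may add $|Z\setminus\{\rho\}|\ln\frac98$ to the right side of~\eqref{eq:almost}. By the choice of $\rho$, this is at least $0.003|Z|$.
\end{proof}

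We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=3$, this is Proposition~\ref{prop:cubic}. For $k\ge4$, rings satisfy the bound by~\eqref{eq:ring}, strings have more than $\beta^n$ colourings, and Proposition~\ref{prop:general} applies to every other graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n=m(k+1)$, and let $G$ be a connected graph on $n$ vertices other than $R_m$. The number $h$ of vertices in no bead is a multiple of $k+1$, so $h\ne1$. If $h=0$, then $G$ is a string. Otherwise Proposition~\ref{prop:general} applies. So, for $m$ large,
\[
P(G)\ge\min\Big\{\frac k{k-1},\,e^{\tau}\Big\}\,\beta^n .
\]
The minimum is a constant greater than $1$, while $P(R_m)/\beta^n$ tends to $1$ by~\eqref{eq:ring}.
\end{proof}

\section{Final Remarks}\label{sec:final}

The proof shows that, for $k\ge4$, a graph with few colourings must consist almost entirely of beads.

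\begin{corollary}\label{cor:stable}
For each $k\ge4$ there is $\tau>0$ with the following property. If $G\ne K_{k+1}$ is a connected graph with $n$ vertices and maximum degree at most $k$, and $h$ of its vertices are in no bead, then $P(G,k)\ge e^{\tau h}\beta_k^n/(3k^2)$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} if $h=0$, and Proposition~\ref{prop:general} otherwise.
\end{proof}

We do not know whether the growth rate $\beta_k$ remains valid for list colourings when $k\geq4$, as several of our lemmas rely on all vertices having the same $k$ colours.

The factor $1/(3k^2)$ is needed in our proof for $k\ge4$ only when $G$ is regular and has no bead, and for such graphs it is soon outweighed by $e^{\tau n}$. So, for each $k\geq4$, Proposition~\ref{prop:general} and~\eqref{eq:ring} establish the following statement for all but finitely many graphs.

\begin{conjecture}
Let $k\ge4$. If $G\ne K_{k+1}$ is a connected graph with $n$ vertices and maximum degree at most $k$, then $P(G,k)\ge\big(1-(k-1)^{-2}\big)\beta_k^n$, with equality only if $G=R_3$.
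\end{conjecture}

\end{document}
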